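# Pointwise Schauder estimates in divergence form by orthogonal projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lian's pointwise $C^{k+l,\alpha}$ theorem for parabolic equations in divergence form with unbounded lower-order coefficients. The proof projects orthogonally onto caloric functions, sums a geometric series, and repeats this finitely many times. It uses no compactness, fundamental solution or existence theory. We also correct one hypothesis. As printed, with the leading coefficient measured in $L^1$ mean, the theorem is false. We show that it holds with $L^s$ means exactly when $s\ge 2(n+2)/(n+4)$. Under the printed hypothesis, all its conclusions hold if the remainder is measured in a weaker norm.

## 1. Results and background

### Setting

Let $n\ge2$, $N=n+2$ and $Q_r=B_r\times(-r^2,0)$. Consider

$$Lu:=u_t-\operatorname{div}(a\nabla u+du)+b\cdot\nabla u+cu=f-\operatorname{div}g\quad\text{in }Q_1,\tag{1}$$

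where $a\xi\cdot\xi\ge\lambda|\xi|^2$ and $|a|\le\Lambda$. Write $L^{\rho,\rho'}=L^{\rho'}_tL^\rho_x$; primes do not denote conjugate exponents. As in [L], we assume

$$b,d\in L^{2p,2p'},\qquad c\in L^{p,p'},\qquad f\in L^{q,q'},\qquad g\in L^2,$$

$$\frac np+\frac2{p'}=2,\quad p>\frac n2;\qquad \frac nq+\frac2{q'}=\frac n2+2,\quad q\ge\frac{2n}{n+2},\quad q>1,\quad q'\ge1.$$

These five functions are always measured in these spaces, which we omit from the notation. We write $\|\cdot\|_s$ for the $L^s$ norm. Norms are over $Q_1$ unless another domain is indicated. A weak solution is a distributional solution in $V=L^\infty_tL^2_x\cap L^2_tH^1_x$.

Degrees of polynomials are parabolic, so $t$ has degree 2. For a polynomial $P$, let $\operatorname{ord}P$ be the least degree of its monomials, with $\operatorname{ord}0=\infty$. Let $[P]$ be the sum of the absolute values of its coefficients.

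Put $v_r(x,t)=v(rx,r^2t)$ and $\nabla v_r=\nabla(v_r)$. Thus $\|v_r\|_2$ is a fixed multiple of the $L^2$ mean of $v$ on $Q_r$. For $\beta\notin\mathbb Z$ and a Lebesgue space $X$, we write $v\in T^\beta(X)$ if $v=\bar v+\hat v$, where $\bar v$ is a polynomial of degree $<\beta$ (zero if $\beta<0$) and

$$\|v\|_{T^\beta}:=[\bar v]+\sup_{0<r\le1}r^{-\beta}\|\hat v_r\|_X<\infty .$$

The class $C^{j,\alpha}(0)$ of [L] is $T^{j+\alpha}$. Let $\bar L$ be the operator with coefficients $\bar a,\bar b,\bar c,\bar d$, and define the residual of a polynomial by

$$\mathcal R(P)=\bar f-\operatorname{div}\bar g-\bar LP .$$

Finally, put

$$s_*=\frac{2(n+2)}{n+4}\in(1,2),\qquad\text{so that}\qquad\frac1{s_*}=\frac12+\frac1N.$$

### Results

**Theorem 1.** Let $\nu\ge0$ be an integer, let $\mu>0$ be a noninteger, and put $\gamma=\mu+\max(\nu,1)$. Suppose

$$a\in T^\mu(L^{s_*}),\quad b\in T^{\mu-1},\quad c\in T^{\gamma-\nu-2},\quad d\in T^{\gamma-\nu-1},\quad f\in T^{\gamma-2},\quad g\in T^{\gamma-1}.$$

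Let $u$ be a weak solution of (1). If $\nu\ge1$, suppose that $\|u_r\|_2=o(r^{\nu-1})$ as $r\to0$. Then there is a polynomial $P$ with $\deg P<\gamma$ and $\operatorname{ord}P\ge\nu$ such that

$$\|(u-P)_r\|_2\le CMr^\gamma\quad(0<r\le1),\qquad [P]\le CM,\qquad \operatorname{ord}\mathcal R(P)>\gamma-2.\tag{2}$$

Here $M=\|u\|_2+\|f\|_{T^{\gamma-2}}+\|g\|_{T^{\gamma-1}}$. The constant $C$ depends only on $n,\lambda,\Lambda,p,q,\mu,\nu$ and the stated norms of $a,b,c,d$.

The choice $\nu=k+1$, $\mu=l-1+\alpha$ gives Lian's main theorem [L, Theorem 1.20]: a solution whose derivatives up to order $k$ vanish at $0$ belongs to $C^{k+l,\alpha}(0)$. The last assertion in (2) is the polynomial identity in that theorem. The choice $\nu=0$, $\mu=k-1+\alpha$ gives the $C^{k,\alpha}$ theorem [L, Theorem 1.23].

There is one difference from the printed statements, which measure $a$ in $L^1$ [L, Remark 1.13]. The argument in [L] actually needs $L^2$. The proof of Theorem 3.3 there bounds the $L^2$ mean oscillation of $a$ by a multiple of its $L^1$ mean oscillation, whereas boundedness of $a$ gives only the square root. Our hypothesis is weaker than the $L^2$ one, and its exponent cannot be lowered.

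**Theorem 2.**

(a) For every $n,\nu,\mu$ as above and every $1\le s<s_*$, Theorem 1 is false with $a\in T^\mu(L^s)$, even when $b,c,d,f,g$ vanish.

(b) If only $a\in T^\mu(L^1)$ is assumed, Theorem 1 holds with $\|(u-P)_r\|_\sigma$ in (2), for every $1\le\sigma<N/(N-1)$. The constant then depends also on $\sigma$.

### Previous work and what is new

Pointwise expansions of solutions go back to Bers [B] and to Calderón and Zygmund [CZ], who introduced the classes $T^\beta$. Han [H1, H2] showed by potential theory that vanishing of the solution lowers the regularity required of the coefficients. He treated nondivergence equations with bounded lower-order terms. Other proofs of Schauder estimates, such as [S, W, GY, SSWW], concern coefficients that are constant or continuous on an open set.

The only earlier argument I know in the present generality is Lian's, which follows Caffarelli's perturbation method [C]. It uses a time-translation estimate, the Kolmogorov–Riesz theorem, and three compactness lemmas. Each lemma is followed by its own infinite iteration and normalization. Inductions on $k$ and then on $l$ complete the argument.

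What is new here is the following.

- **A shorter proof (§§2–4).** One projection estimate replaces all the compactness arguments. One finite induction, starting from $u\in L^2$, treats all $k$ and $l$, with or without vanishing. No preliminary $C^\alpha$ or $C^{1,\alpha}$ theorem is needed.
- **The sharp exponent $s_*$**, which the same proof produces, together with Theorem 2 (§5).

Several ideas are borrowed. Orthogonal projection onto solutions is Weyl's method [We], and gaining a derivative on the test function is the familiar Aubin–Nitsche duality. Summing caloric corrections over dyadic scales follows Wang [W]; see also [GY]. Raising the exponent in finitely many steps is used in [H1, H2, KLS].

Section 6 derives Lian's separate $C^\alpha$ theorem, exactly as printed, from the same projection estimate. We do not discuss the application to nodal sets.

## 2. Three textbook facts

Write $Q=Q_{1/2}$.

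**Sobolev embedding** [LSU, Ch. II, §3]. On $Q_1$ or $Q$, the space $V$ embeds in $L^{\rho,\rho'}$ if $n/\rho+2/\rho'=n/2$, $2\le\rho<\infty$ and $2\le\rho'\le\infty$.

In particular, $V\subset L^{2N/n}$, and $2N/n$ is conjugate to $s_*$. Let $Y=L^{q,q'}+L^{q_1,q_1'}$ with the sum norm, where $1/q_1=1/2+1/(2p)$ and $1/q_1'=1/2+1/(2p')$. The embedding applies to the conjugates of both pairs $(q,q')$ and $(q_1,q_1')$. Hölder's inequality therefore gives

$$\int|Fv|\le C\|F\|_Y\|v\|_V,\qquad \|b\cdot\nabla v\|_Y\le\|b\|\,\|\nabla v\|_2,\qquad \|cv\|_Y+\|dv\|_2\le C(\|c\|+\|d\|)\|v\|_V.\tag{3}$$

**Energy inequality** [LSU, Ch. III]. There is $\delta_0>0$ such that, if $\|b\|+\|c\|+\|d\|\le\delta_0$ and $w\in V$ solves $Lw=F-\operatorname{div}G$, then

$$\|w\|_{V(Q)}\le C\big(\|w\|_2+\|F\|_Y+\|G\|_2\big).\tag{4}$$

Here $\delta_0$ and $C$ depend only on $n,\lambda,\Lambda,p,q$.

To recall the proof, let $\zeta$ be a cutoff equal to 1 on $Q$ and to 0 near the parabolic boundary of $Q_1$. Put $v=\zeta w$ and $e=w\nabla\zeta$. Testing with $\zeta^2w$, using Steklov averages, gives for almost every $\tau$

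$$\frac12\int v(\cdot,\tau)^2+\iint_{t<\tau}\Big\{\big(a(\nabla v-e)+dv-\zeta G\big)\cdot(\nabla v+e)+\big(b\cdot(\nabla v-e)+cv-\zeta F-\zeta_tw\big)v\Big\}=0.$$

If $A$ is the sum on the right of (4), then (3) gives $\|v\|_V^2\le C\delta_0\|v\|_V^2+CA(\|v\|_V+A)$. This proves (4).

**Interior estimates** [E, §2.3.3]. Let $a_0$ be a constant matrix with the same ellipticity bounds as $a$, and put $H=\partial_t-\operatorname{div}(a_0\nabla)$. Call $h$ *caloric* if $Hh=0$ in distributions. A caloric function on $Q_1$ is smooth, and each of its derivatives is bounded on $Q$ by a constant times $\|h\|_1$.

Let $\Pi h$ be the Taylor polynomial of $h$ at $0$ of degree $m\ge-1$, with $\Pi=0$ if $m=-1$. It is caloric because $H$ is homogeneous. For $h$ caloric on $Q_\rho$, Taylor's formula and scaling give

$$\|(h-\Pi h)_r\|_2\le C(r/\rho)^{m+1}\|h_\rho\|_2\quad(r\le\rho),\qquad \|(\Pi h)_r\|_2\le C(r/\rho)^m\|h_\rho\|_2\quad(r\ge\rho).\tag{5}$$

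## 3. Two lemmas

**Lemma 3 (projection).** Suppose $w\in L^2(Q)$ and

$$Hw=F-\operatorname{div}G+\sum_{|\chi|\le2}\partial_x^\chi K_\chi\quad\text{in }Q.$$

Let $h$ be the orthogonal projection of $w$ onto the caloric functions in $L^2(Q)$. Then, with all norms over $Q$,

$$\|w-h\|_2\le C\Big(\|F\|_Y+\|G\|_{s_*}+\sum_\chi\|K_\chi\|_2\Big).$$

*Proof.* The caloric functions form the orthogonal complement of $H^*C_c^\infty(Q)$, where $H^*$ is the formal adjoint. Hence

$$\|w-h\|_2=\sup\{\langle Hw,\varphi\rangle:\ \varphi\in C_c^\infty(Q),\ \|H^*\varphi\|_2\le1\}.\tag{6}$$

The symbol of $H^*$ has modulus $(\tau^2+(a_0\xi\cdot\xi)^2)^{1/2}$. So Plancherel's theorem gives $\|\varphi_t\|_2+\|\nabla^2\varphi\|_2\le C$ for every $\varphi$ in (6). Since

$$\frac d{dt}\int|\nabla\varphi|^2\,dx=-2\int\varphi_t\,\Delta\varphi\,dx,$$

we get $\|\nabla\varphi\|_V\le C$. The Poincaré and Sobolev inequalities then give $\|\varphi\|_V+\|\nabla\varphi\|_{2N/n}\le C$. Insert the equation in (6) and apply (3) and Hölder's inequality. ∎

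**Lemma 4 (summation).** Let $\beta\notin\mathbb Z$ and $\|w\|_2\le A$. Suppose that for every $0<r\le1$ there is a caloric function $h$ on $Q_r$ with $\|(w-h)_r\|_2\le Ar^\beta$. Then there is a caloric polynomial $S$ of degree $<\beta$ such that

$$\|(w-S)_r\|_2\le CAr^\beta\qquad(0<r\le1).$$

*Proof.* Take $A=1$ and $m=\max(\lfloor\beta\rfloor,-1)$. Let $h^j$ be the approximation at radius $r_j=2^{-j}$. Put $v^0=h^0$ and $v^j=h^j-h^{j-1}$. Then $v^j$ is caloric on $Q_{r_j}$, and $\|(v^j)_{r_j}\|_2\le Cr_j^\beta$.

Set $S=\sum_j\Pi v^j$. If $\beta<0$, every term is zero. If $\beta>0$, the series converges by (5), since $\beta>m$. On $Q_{r_i}$,

$$w-S=(w-h^i)+\sum_{j\le i}(v^j-\Pi v^j)-\sum_{j>i}\Pi v^j .$$

By (5),

$$\|(w-S)_{r_i}\|_2\le Cr_i^\beta\Big(1+\sum_{j\le i}2^{-(i-j)(m+1-\beta)}+\sum_{j>i}2^{-(j-i)(\beta-m)}\Big)\le Cr_i^\beta,$$

where the last sum is omitted if $\beta<0$. Every radius is comparable to a larger dyadic one, so the lemma follows. ∎

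## 4. Proof of Theorem 1

By linearity, assume $M\le1$. Define $H$ using $a_0=\bar a(0)$. This matrix is the limit of the averages of $a$ on $Q_r$, so it satisfies the ellipticity bounds.

For noninteger $\beta\le\gamma$, consider the assertion

> $(A_\beta)$ There is a polynomial $P$ of degree $<\beta$ such that $\|(u-P)_r\|_2\le Cr^\beta$ for $0<r\le1$, and $\operatorname{ord}\mathcal R(P)>\beta-2$.

Any such $P$ also satisfies

$$[P]\le C,\qquad\operatorname{ord}P\ge\nu.\tag{7}$$

For the first claim, take $r=1$. For the second, suppose $j=\operatorname{ord}P\le\nu-1$. Then $j<\beta$, so $\|P_r\|_2\le\|u_r\|_2+Cr^\beta=o(r^j)$, which is impossible. It therefore suffices to prove $(A_\gamma)$.

Since $\|u_r\|_2\le r^{-N/2}$, the assertion $(A_\beta)$ holds with $P=0$ for $\beta\le-N/2$. Put $\varepsilon=\mu s_*/N$, so that $0<\varepsilon<\mu$. We shall show that

$$(A_\beta)\Longrightarrow(A_{\beta'})\qquad\text{if }\ \beta<\beta'\le\min(\beta+\varepsilon,\ \beta+1,\ \gamma),\quad\beta'\notin\mathbb Z.$$

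Finitely many such steps reach $\gamma$. So assume $(A_\beta)$, and put $w=u-P$ and $R=\mathcal R(P)$.

**Step 1: rescale.** Let $L^r$ have coefficients $a_r,\ rb_r,\ r^2c_r,\ rd_r$, so that $L^rv_r=r^2(Lv)_r$. Define $\bar L^r$ in the same way. The hypotheses say that

$$\|\hat a_r\|_{s_*}+\|r\hat b_r\|\le Cr^\mu,\qquad\|r^2\hat c_r\|+\|r\hat d_r\|\le Cr^{\gamma-\nu}\le Cr^\mu,\qquad\|r^2\hat f_r\|+\|r\hat g_r\|\le r^\gamma.\tag{8}$$

Since $\hat a$ is bounded and $s_*/2+s_*/N=1$, we also have

$$\|\hat a_r\|_N\le Cr^\varepsilon,\qquad\|\hat a_r\|_2\le Cr^{\mu-\varepsilon}.\tag{9}$$

Put

$$F(v)=r^2\hat f_r-r\hat b_r\cdot\nabla v-r^2\hat c_rv,\qquad G(v)=r\hat g_r-\hat a_r\nabla v-r\hat d_rv.$$

Equation (1) can be written in either of the forms

$$L^rw_r=r^2R_r+F(P_r)-\operatorname{div}G(P_r),\tag{10}$$

$$\bar L^rw_r=r^2R_r+F(u_r)-\operatorname{div}G(u_r).\tag{11}$$

**Step 2: apply the energy inequality to (10).** By (7) and $(A_\beta)$, on $Q_1$ we have

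$$|P_r|\le Cr^\nu,\qquad|\nabla P_r|\le Cr^{\max(\nu,1)}=Cr^{\gamma-\mu},\qquad|r^2R_r|\le Cr^\beta.$$

Hence (3), (8) and (9) give

$$\|F(P_r)\|_Y+\|G(P_r)\|_{s_*}\le Cr^\gamma,\qquad\|G(P_r)\|_2\le Cr^{\gamma-\varepsilon}.\tag{12}$$

The lower-order coefficients of $L^r$ have norms at most $C(r+r^\mu)$. So (4) applies for all $r\le r_0$, where $r_0>0$ depends only on the quantities allowed for $C$. It gives

$$\|w_r\|_{V(Q)}\le C(r^\beta+r^{\gamma-\varepsilon}).\tag{13}$$

Now $u_r=P_r+w_r$, and on $Q$ we have $\|\hat a_r\nabla w_r\|_{s_*}\le\|\hat a_r\|_N\|\nabla w_r\|_2$. Using (3), (8), (9), (12) and (13), we obtain

$$\|F(u_r)\|_{Y(Q)}+\|G(u_r)\|_{L^{s_*}(Q)}\le Cr^\gamma+Cr^\varepsilon\|w_r\|_{V(Q)}\le Cr^{\beta'}.\tag{14}$$

**Step 3: apply the two lemmas to (11).** There is a polynomial $Z$ of bounded degree with $HZ=R$ and $[Z]\le C$. Indeed, with $J=\int_0^t$ and $D=\operatorname{div}(a_0\nabla)$, take the finite sum $Z=\sum_{j\ge0}J^{j+1}D^jR$. By (11),

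$$H(w-Z)_r=F(u_r)-\operatorname{div}G(u_r)+(H-\bar L^r)w_r.$$

The operator $H-\bar L^r$ involves only $x$-derivatives, of order at most two. Its coefficients are polynomials with $[\,\cdot\,]\le Cr$. By the product rule,

$$(H-\bar L^r)w_r=\sum_{|\chi|\le2}\partial_x^\chi K_\chi\quad\text{with}\quad|K_\chi|\le Cr|w_r|.$$

Thus $\|K_\chi\|_2\le Cr^{\beta+1}\le Cr^{\beta'}$.

By Lemma 3 and (14), for each $r\le r_0$ the function $w-Z$ is within $Cr^{\beta'}$ of a caloric function in $L^2$ mean on $Q_{r/2}$. At radii between $r_0/2$ and $1$, the zero function gives such an approximation. So Lemma 4 applies to $w-Z$. Adding $Z$ to the polynomial it provides, we get a polynomial $S$ of bounded degree with

$$HS=R,\qquad\|(u-P-S)_r\|_2\le Cr^{\beta'}\quad(0<r\le1).\tag{15}$$

**Step 4: check the residual.** By (15) and $(A_\beta)$, $\|S_r\|_2\le Cr^\beta$. Hence $[S]\le C$ and $\operatorname{ord}S\ge\beta$. Since $\bar a(0)=a_0$, the operator $H-\bar L$ lowers the order of a polynomial by at most one. Therefore

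$$\mathcal R(P+S)=R-\bar LS=(H-\bar L)S$$

has order at least $\beta-1\ge\beta'-2$. As $\beta'$ is not an integer, its order exceeds $\beta'-2$.

Finally, delete from $P+S$ all monomials of degree greater than $\beta'$. This adds at most $Cr^{\beta'}$ to the error in (15). It changes the residual by a polynomial of order greater than $\beta'-2$. Thus $(A_{\beta'})$ holds, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

### (a) The counterexample

Let $m=\max(\nu,1)$ and $U=\operatorname{Re}(x_1+ix_2)^m$. Put

$$r_j=2^{-j},\qquad\theta_j=r_j^{\mu s/N},\qquad\rho_j=\theta_jr_j,\qquad D_j=(\tfrac34r_je_1,0)+Q_{\rho_j}.$$

Since $\theta_j\to0$, there are $j_0\ge1$ and $c_0>0$ such that, for $j\ge j_0$,

$$D_j\subset Q_{r_j}\cap\{x_1>r_j/2\},\qquad\partial_1U\ge c_0r_j^{m-1}\ \text{ on }D_j.$$

In particular, these cylinders are disjoint. Fix a nonzero $\psi\in C_c^\infty(Q_1)$ and a small $\eta>0$. Define

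$$\Psi=\eta\sum_{j\ge j_0}r_j^{m-1}\rho_j^2\,\psi\Big(\frac{x-\frac34r_je_1}{\rho_j},\frac t{\rho_j^2}\Big),\qquad u=U+\partial_1\Psi,\qquad a=I+\kappa\,e_1\otimes e_1,$$

where $\kappa=(\Psi_t-\Delta\Psi)/\partial_1u$ on $\bigcup D_j$, and $\kappa=0$ elsewhere.

On $D_j$ we have $|\Psi_t|+|\nabla^2\Psi|\le C\eta r_j^{m-1}$. For small $\eta$, it follows that $\partial_1u\ge c_0r_j^{m-1}/2$ there, and that $|\kappa|\le1/2$. Both $u$ and $\nabla u$ are bounded. Termwise differentiation in distributions gives

$$u_t-\Delta u=\partial_1(\Psi_t-\Delta\Psi)=\partial_1(\kappa\,\partial_1u).$$

So $u$ is a weak solution of $u_t=\operatorname{div}(a\nabla u)$.

The cylinder $Q_r$ meets $D_j$ only if $r_j<2r$. Hence $|u|\le Cr^m$ on $Q_r$, and

$$\|(a-I)_r\|_s^s\le Cr^{-N}\sum_{r_j<2r}r_j^{N+\mu s}\le Cr^{\mu s}.$$

All the hypotheses therefore hold, with $s$ in place of $s_*$.

Suppose a polynomial $P$ of degree $<\gamma=m+\mu$ satisfied (2). Since $u=U$ on $\{x_1<0\}$, we would have $P=U$. But the contribution of $D_j$ gives, for some $c_1>0$,

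$$\|(u-U)_{r_j}\|_2\ge c_1r_j^{m-1}\rho_j\theta_j^{N/2}=c_1r_j^{\,m+\mu s/s_*}.$$

This is not $O(r_j^{m+\mu})$, because $s<s_*$. ∎

If zero lateral boundary values are wanted, multiply $u$ by a spatial cutoff equal to 1 on $B_{1/2}$. This only introduces a smooth $f$ vanishing near the origin.

### (b) The $L^1$ hypothesis

We may assume $\sigma>1$. Its conjugate exponent $\omega$ then satisfies $N<\omega<\infty$. For this part only, we use two further classical inequalities for $\varphi\in C_c^\infty(Q)$ [LSU, Ch. IV, §3, and Ch. II, Lemma 3.3]:

$$\|\varphi_t\|_\omega+\|\nabla^2\varphi\|_\omega\le C\|H^*\varphi\|_\omega,\qquad\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\le C\big(\|\varphi_t\|_\omega+\|\nabla^2\varphi\|_\omega\big).$$

By the Hahn–Banach theorem, the $L^\sigma$ distance from $w$ to the caloric functions is the supremum in (6) taken over $\|H^*\varphi\|_\omega\le1$. So Lemma 3 holds, for a suitable caloric $h$, with $(L^2,L^{s_*})$ replaced by $(L^\sigma,L^1)$. The estimates (5) and Lemma 4 hold in $L^\sigma$ with the same proofs.

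Now take $\varepsilon=\mu/2$. Since $\hat a$ is bounded, $\|\hat a_r\|_2\le Cr^\varepsilon$. After truncating the polynomial parts of the data, we can apply Theorem 1 with the noninteger $\mu/2$ in place of $\mu$. It gives a polynomial $P^0$ with

$$\|(u-P^0)_r\|_2\le Cr^{\gamma-\varepsilon}.$$

Run the induction of §4 with this $\varepsilon$, using the $L^\sigma$ norm in $(A_\beta)$. The initial case and (7) are unchanged. Given $(A_\beta)$, we have $\|(P-P^0)_r\|_\sigma\le C(r^\beta+r^{\gamma-\varepsilon})$. All norms on polynomials of bounded degree are equivalent, so

$$\|w_r\|_2\le C(r^\beta+r^{\gamma-\varepsilon}).$$

Estimate (12) holds with $1$ in place of $s_*$, and (13) follows as before. On $Q$ we have $\|\hat a_r\nabla w_r\|_1\le Cr^\varepsilon\|\nabla w_r\|_2$, so (14) also holds with $1$ in place of $s_*$. Steps 3 and 4 now apply word for word in $L^\sigma$. ∎

## 6. Complements

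The projection lemma also gives [L, Theorem 1.15] by the usual Campanato iteration. Here the $L^1$ hypothesis on $a$ is sufficient.

**Theorem 5.** Let $0<\alpha<1$. There is $\delta=\delta(n,\lambda,\Lambda,p,q,\alpha)>0$ with the following property. Suppose the $L^1$ mean oscillation of $a$ on each $Q_r$ is at most $\delta$. Suppose also that $c,f\in T^{\alpha-2}$ and $d,g\in T^{\alpha-1}$. Then every weak solution of (1) satisfies

$$\|u\|_{T^\alpha(L^2)}\le C'\big(\|u\|_2+\|f\|_{T^{\alpha-2}}+\|g\|_{T^{\alpha-1}}\big),$$

where $C'$ depends also on $b$ and on the stated norms of $c,d$.

*Proof.* Normalize the sum on the right to be at most 1. In this proof, $C$ depends only on $n,\lambda,\Lambda,p,q$. Let $m(r)$ be the mean of $u$ on $Q_r$, and put $w=u_r-m(r)$ and $E(r)=\|w\|_2$. Then $L^rw=F-\operatorname{div}G$, where

$$F=r^2(f_r-m(r)c_r),\qquad G=r(g_r-m(r)d_r),\qquad\|F\|_Y+\|G\|_2\le C'(1+|m(r)|)r^\alpha.$$

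Since $p'<\infty$, we have $\|rb_r\|=\|b\|_{L^{2p,2p'}(Q_r)}\to0$. So for $r\le r_0$, the lower-order coefficients of $L^r$ have total norm at most $\delta\le\min(\delta_0,1)$.

Define $H$ using the mean $a_0$ of $a$ on $Q_r$. Then $\|a_r-a_0\|_N\le C\delta^{1/N}$, and

$$Hw=F-rb_r\cdot\nabla w-r^2c_rw-\operatorname{div}\big(G-(a_r-a_0)\nabla w-rd_rw\big).$$

By Lemma 3, (3) and (4), the caloric projection $h$ of $w$ satisfies

$$\|w-h\|_{L^2(Q)}\le C\delta^{1/N}E(r)+C'(1+|m(r)|)r^\alpha,\qquad\|h\|_{L^2(Q)}\le E(r).$$

Compare $w$ with $h(0)$ on $Q_\theta$, for $\theta\le1/2$. By (5),

$$E(\theta r)\le C(\theta+\theta^{-N/2}\delta^{1/N})E(r)+C'\theta^{-N/2}(1+|m(r)|)r^\alpha.$$

Choose $\theta$ and then $\delta$ so that the factor multiplying $E(r)$ is at most $\theta^\alpha/2$. Put $r_j=\theta^jr_0$, $m_j=m(r_j)$ and $y_j=r_j^{-\alpha}E(r_j)$. For a constant $K$ of the same kind as $C'$,

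$$y_{j+1}\le\tfrac12y_j+K(1+|m_j|),\qquad|m_{j+1}-m_j|\le Kr_j^\alpha y_j.$$

Thus $z_j=\max(y_j/(2K),\,1+|m_j|)$ satisfies $z_{j+1}\le(1+2K^2r_j^\alpha)z_j$, and hence $z_j\le C'$. It follows that $m_j$ converges to a constant $P$ with $|P|\le C'$ and $\|(u-P)_{r_j}\|_2\le C'r_j^\alpha$. The remaining radii follow by comparison. ∎

**Elliptic equations.** For $n\ge3$, the proof of Theorem 1 also allows $(p,p')=(n/2,\infty)$, since (3) and (4) remain valid. Take $(q,q')=(2n/(n+2),2)$ and let all functions be independent of $t$. Then $P_r$ is within $O(r^\gamma)$ of its time average, which forces $P_t=0$. This gives the higher-order elliptic theorems of [L] for $n\ge3$, with $a$ measured in $L^{s_*}$. We make no claim about the elliptic endpoint $n=2$, $c,f\in L^1$.
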